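# Affine lines on quasi-projective surfaces

Claude

*Autonomous unpublished manuscript*

## Contents

- §1 Introduction and Statement of Results
- §2 Glossary of notation and conventions
- §3 Osculating lines
- §4 Log bend and break
- §5 Non-vanishing on surfaces
- §6 Proof of (1.1) and (1.3)
- References

## §1 Introduction and Statement of Results

A smooth projective variety that is covered by rational curves carries no pluricanonical forms. Classification theory predicts that nothing else can account for their absence. For surfaces this is classical (we always work over $\mathbb C$):

**1.0 Theorem (Enriques, see [Be, Chapters III–VI]).** *Let $X$ be a smooth projective surface with $|mK_X|=\emptyset$ for every $m>0$. Then either $X=\mathbb P^2$, or $X$ has a morphism onto a smooth curve with general fibre $\mathbb P^1$.*

There is a parallel question for a smooth quasi-projective variety $U$. Write $U=X\setminus D$, with $X$ smooth and projective and $D$ a reduced divisor with simple normal crossings. The spaces $H^0(X,m(K_X+D))$ are invariants of $U$ [Ii], and the part of $\mathbb P^1$ is now played by $\mathbb A^1$. As in [KM], we call $U$ **dominated by images of $\mathbb A^1$** if every point of some dense open subset lies on the image of a non-constant morphism $\mathbb A^1\to U$. Our purpose is to give a short proof of the main theorem of [KM]:

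**1.1 Theorem (Keel–McKernan).** *If $\dim U\le 2$, the following are equivalent:*

1. *$|m(K_X+D)|=\emptyset$ for every $m>0$.*
2. *$U$ is dominated by images of $\mathbb A^1$.*

The substance is the implication (1) $\Rightarrow$ (2) for surfaces. The log minimal model program reduces it to log del Pezzo surfaces of Picard number one. Miyanishi and Tsunoda [MT] treated those with non-empty boundary, and Zhang [Zh] studied those with empty boundary. Keel and McKernan completed the proof by a classification which fills most of their memoir.

They also conjectured a statement, [KM, (1.11)], which makes the classification unnecessary. Chen and Tseng [CT] recently proved it, by adapting the characteristic zero proof of the Miyaoka–Mori theorem [MM] found by Guo and Xie [GX]:

**1.2 Theorem (Log bend and break).** *Let $X$ be a smooth quasi-projective variety and $D$ a reduced divisor with simple normal crossings. Let $f:C\to X$ be a morphism from a smooth projective curve, with $f(C)\not\subset D$ and $\deg f^*(K_X+D)<0$.*

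*Then for all but finitely many $c\in C$ there is a non-constant morphism $\mathbb A^1\to X\setminus D$ sending $0$ to $f(c)$.*

**1.3 Corollary.** *Let $S$ be a normal projective surface, $D\subset S$ a reduced curve (possibly empty), and $\Sigma\subset S$ a finite set. If $(K_S+D)\cdot H<0$ for some ample divisor $H$, then $S\setminus(D\cup\Sigma\cup\operatorname{Sing}S)$ is dominated by images of $\mathbb A^1$.*

This contains [KM, (1.3)], the log del Pezzo form of (1.1); compare [CT, Proposition 1.2].

As far as we know, the argument of [CT], combined with log abundance for surfaces, is the simplest existing proof of (1.1). We keep its strategy, but show that most of its constructions can be dispensed with. The resulting proof of (1.2), in §3–4, takes about two pages. Apart from textbook material, the proof of (1.1) uses only (1.0) and the three classical results in §2. None of the statements above is new; our contribution is the proof.

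### Outline of the proof of (1.2)

A blow up of $C\times X$ separates the graph of $f$ from $C\times D$. Passing to a cone then places the problem in a vector bundle $E=L^{\oplus N}$ over $C$. There we have closed sets $Z\subset Y\subset E$, and a section $s$ of $Y\setminus Z$ whose normal bundle has degree $d=-\deg f^*(K_X+D)>0$. We want polynomial curves
$$s(c)+tx_1+\dots+t^kx_k$$
in the fibres of $Y\setminus Z$.

Write each coordinate of $x_q$ as a $q$-th power. The curve then becomes the image of a *straight line*. The lines whose images satisfy the equations of $Y$ to order $k$ form a closed subset of an ordinary projective bundle. On it, the top self-intersection of $\mathcal O(1)$ is a positive multiple of
$$-d\left(1+\tfrac12+\dots+\tfrac1k\right).$$
The harmonic series diverges, so for large $k$ Kleiman's theorem gives a complete curve of such lines on which $\mathcal O(1)$ is sufficiently negative. This negativity forces the lines into $Y$, and keeps all but finitely many of them away from $Z$.

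### Relation to [GX] and [CT]

From [GX] we take the cone, the harmonic series (which appears in Demailly's work on jets [De]), and the use of Kleiman's theorem to find a negative curve. From [CT] we take the family over $C$ which encodes $D$, and the idea that positivity of the resulting ruled surface controls the contact with $D$. We depart from these papers in three ways.

**(a) No weighted projective bundle.** Both papers work on a weighted projective bundle of jets, glued by non-linear transition maps. From the negative curve they must then reconstruct a line bundle and a family of jets. In [CT, §2.3] this takes a field extension, weighted valuations, a ramified cover and a gluing argument. We extract roots of the *ambient* coordinates at the outset. The line bundle is then simply $\mathcal O(-1)$, and there is nothing to reconstruct. (The power map itself is a familiar device; [GX] use it to compute the degree of a fibre.)

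**(b) No degeneration or asymptotics.** The intersection number is found in [CT, §2.2] from the poles of two generating series. In [GX, §2.3] it is found by two degenerations, which make the coordinate hyperplanes global, with empty intersection. We observe that each coordinate need only be defined where the earlier ones vanish. The calculation then takes a few lines, (3.5).

**(c) No degree bounds and no equations for $D$.** Both papers bound the degree of the polynomial curve, and substitute it into equations of bounded degree. In [CT] this is done for each component of $D$ as well, in order to identify its pullback under a rational map, which is then resolved. We apply negativity directly to the equations of $Y$, as in the algebraicity arguments of [Bo] and [BM]. Our ruled surface maps to $E$ by a morphism, and all we use about $Z$ is that it is closed.

We make no attempt to recover the explicit degree estimates of [GX] and [CT].

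### 1.4 Logical structure of the proof of (1.1)

$$
\boxed{\text{Osculating lines (3.1)}}\ \overset{\text{cone}}{\Longrightarrow}\ (4.1)\ \overset{\text{blow up}}{\Longrightarrow}\ (1.2)\ \Longrightarrow\ (1.3)
$$

$$
\boxed{\text{All }|m(K_X+D)|\text{ empty}}\ \overset{(5.1)}{\Longrightarrow}\ (K_X+D)\cdot H<0\ \overset{(1.3)}{\Longrightarrow}\ \boxed{U\text{ dominated}}
$$

## §2 Glossary of notation and conventions

Varieties and smooth curves are irreducible, and points are closed points. A subscript $c$ denotes the scheme-theoretic fibre over $c$. We identify a vector bundle with its total space, and often use the same letter for a bundle and its pullback.

For a vector bundle $G$ on a curve, $\mathbb P(G)$ is the bundle of lines in the fibres of $G$, and $\mathcal O(-1)\subset G$ is the tautological line bundle. Thus a map $G\to M$ to another bundle, which is homogeneous of degree $j$ on the fibres, gives a section of $M(j)=M\otimes\mathcal O(j)$ on $\mathbb P(G)$.

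We will use the following standard results.

**2.1 Theorem (Kleiman [Kl]; [La, 1.4.9]).** *If $A$ is a Cartier divisor on a projective variety of dimension $m$, and $A^m<0$, then $A$ has negative degree on some curve.*

**2.2 Lemma ([Fu, 14.1]).** *If $x$ is a section of a vector bundle $\mathcal E$ of rank $n$ on a variety $W$, then $c_n(\mathcal E)\cap[W]$ is represented by a cycle supported on the zero set of $x$.*

**2.3 Theorem (Zariski decomposition [Fj1]; [La, 2.3.19]).** *Let $A$ be a divisor on a smooth projective surface, with $A\cdot H\ge0$ for every ample $H$. Then $A=P+N$ for $\mathbb Q$-divisors $P$ and $N$, with $P$ nef, $N$ effective and $P\cdot N=0$.*

## §3 Osculating lines

This section contains the heart of the proof. Its main result is:

**3.1 Proposition.** *Let $L$ be a line bundle on a smooth projective curve $C$, and let $E=L^{\oplus N}$. Let $Y\subset E$ be a closed subscheme and $Z\subset Y$ a closed subset. Let $s:C\to Y\setminus Z$ be a section along which $Y\to C$ is smooth, and suppose that $T=s^*T_{Y/C}$ has positive degree.*

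*Then for all but finitely many $c\in C$ there is a non-constant morphism $\mathbb A^1\to Y_c\setminus Z_c$ sending $0$ to $s(c)$.*

### 3.2 Notation, fixed throughout the section

$T$ is a subbundle of $E$. Let $n$ be its rank and $d$ its degree. Since $E\to C$ is affine, there is an ample line bundle $M$ on $C$ such that the ideal sheaf of $Y$ is generated by finitely many sections of the pullback of $M$ to $E$. We call these sections the **equations** of $Y$. Let $a=\deg M$, and fix $k$ so large that
$$
h:=1+\frac12+\dots+\frac1k>\frac{na}{d}. \tag{3.2.1}
$$

We are free to pull all of these data back to a smooth curve finite over $C$. This preserves the hypotheses and the ratio $a/d$, and the conclusion descends. After a cover of degree $k!$, the degree of $L$ is divisible by $k!$. Since $\operatorname{Pic}^0(C)$ is a divisible group, we may then choose line bundles $L_q$ and isomorphisms $L_q^{\otimes q}\cong L$, for $1\le q\le k$. Put
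$$
G=\bigoplus_{q=1}^k L_q^{\oplus N}.
$$
For $y=(y_{q,i})\in G_c$ define
$$
x_q(y)=(y_{q,1}^q,\dots,y_{q,N}^q)\in E_c,\qquad \Phi(y)=s(c)+\sum_{q=1}^k x_q(y).
$$
Then $\Phi:G\to E$ is a morphism over $C$. It sends the line through $y$ to the polynomial curve
$$
\Phi(ty)=s(c)+t\,x_1(y)+\dots+t^kx_k(y),
$$
which is non-constant if $y\neq0$. For each equation $g$ of $Y$, expand
$$
g(\Phi(ty))=\sum_{j\ge1}g_j(y)\,t^j.
$$
On $\mathbb P(G)$, each $x_q$ is a section of $E(q)$, and each $g_j$ is a section of $M(j)$. The sections $x_1,\dots,x_k$ have no common zero.

**3.3 Definition.** A line in a fibre of $G$ **osculates** if $g_1,\dots,g_k$ vanish on it, for every equation $g$. Let $Q\subset\mathbb P(G)$ be the closed set of osculating lines.

**3.4 Lemma.**

1. *Every fibre of $Q\to C$ has dimension $nk-1$.*
2. *At a point of $Q$ where $x_1,\dots,x_{q-1}$ vanish, the value of $x_q$ lies in $T(q)$.*

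*Proof.* Let $J\subset E_c^{\,k}$ be the set of $(v_1,\dots,v_k)$ such that $s(c)+\sum t^qv_q$ satisfies the equations modulo $t^{k+1}$. The scheme $Y_c$ is smooth at $s(c)$, with tangent space $T_c$. So if $v_1,\dots,v_{q-1}$ give a solution modulo $t^q$, the $v_q$ which extend it to a solution modulo $t^{q+1}$ form a coset of $T_c$. Hence $\dim J=nk$.

The cone over $Q_c$ is the inverse image of $J$ under the finite surjection $(x_1,\dots,x_k):G_c\to E_c^{\,k}$. This gives (1). If $v_1=\dots=v_{q-1}=0$, the coset contains $0$, and so is $T_c$ itself. This gives (2). $\square$

By (3.4.1), $Q$ has an irreducible component $P$ of dimension $m=nk$, and $P$ maps onto $C$. On $P$, let $\xi$ be the class of $\mathcal O(1)$ and $F$ the numerical class of a fibre. We have $F^2=0$. Since $\xi$ is ample on the fibres, we also have $\xi^{m-1}\cdot F>0$.

**3.5 Lemma.** $\ \xi^m=-dh\,(\xi^{m-1}\cdot F)$.

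*Proof.* Let $P_q\subset P$ be the closed set where $x_1,\dots,x_q$ all vanish, so that
$$P=P_0\supset P_1\supset\dots\supset P_k=\emptyset.$$
Let $W$ be any subvariety of $P_{q-1}$. By (3.4.2), $x_q|_W$ is a section of $T(q)$, and its zero set is $W\cap P_q$. So by (2.2), $c_n(T(q))\cap[W]$ is represented by a cycle supported on $P_q$. Applying this for $q=1,\dots,k$ in turn gives
$$
c_n(T(k))\cdots c_n(T(1))\cap[P]=0.
$$
As $T$ comes from the curve $C$, we have numerically
$$
c_n(T(q))=q^n\Big(\xi^n+\frac dq\,\xi^{n-1}F\Big).
$$
Multiplying these together, and using $F^2=0$, we get $\xi^m+dh\,\xi^{m-1}\cdot F=0$. $\square$

The next lemma is what keeps the lines away from $Z$.

**3.6 Lemma.** *Let $\Lambda$ be a line bundle of positive degree on a smooth projective curve $B$. A closed subset of the total space of $\Lambda$ which misses the zero section is finite.*

*Proof.* If not, it contains a closed curve $\Gamma$. Every line bundle on the surface $\Lambda$ is pulled back from $B$, and $\mathcal O(\Gamma)$ is trivial on the zero section. So $\mathcal O(\Gamma)$ is trivial, and $\Gamma$ is the divisor of a regular function. But the ring of regular functions on $\Lambda$ is $\bigoplus_{j\ge0}H^0(B,\Lambda^{-j})=\mathbb C$. $\square$

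*Proof of (3.1).* By (3.5) and (3.2.1),
$$
(k\xi+aF)^m=k^m\,(na-dh)\,(\xi^{m-1}\cdot F)<0.
$$
So by (2.1) there is a curve in $P$, with normalisation $B$, such that
$$
(k\xi+aF)\cdot B<0.
$$
Since $aF\cdot B\ge0$, we have $\xi\cdot B<0$. In particular $B$ does not map into a fibre, so it maps onto $C$. Let $\Lambda$ be the pullback of $\mathcal O(-1)$ to $B$. It has positive degree. Let $\Psi$ be the composite morphism
$$
\Lambda\longrightarrow G\overset{\Phi}{\longrightarrow}E.
$$

We claim that $\Psi(\Lambda)\subset Y$. Let $g$ be an equation of $Y$. For $j\le k$, the section $g_j$ vanishes on $B$ because the lines osculate. For $j>k$ it vanishes on $B$ because it is a section of $M(j)$, whose degree on $B$ is
$$
(j\xi+aF)\cdot B<(k\xi+aF)\cdot B<0.
$$
Hence $g\circ\Psi=0$, which proves the claim.

The zero section of $\Lambda$ maps into $s(C)$, and so misses the closed set $\Psi^{-1}(Z)$. By (3.6), this set is finite. Thus for all but finitely many $b\in B$, with image $c\in C$, the map $\Psi$ restricts to a morphism $\Lambda_b\cong\mathbb A^1\to Y_c\setminus Z_c$. It is non-constant and sends $0$ to $s(c)$. As $B\to C$ is surjective, we are done. $\square$

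## §4 Log bend and break

Here we deduce (1.2) from (3.1). The first step removes the ambient vector bundle from the statement. Note that a morphism from a smooth variety to a smooth curve is smooth along any section.

**4.1 Proposition.** *Let $V\to C$ be a morphism from a smooth quasi-projective variety to a smooth projective curve, and let $\sigma$ be a section with $\deg\sigma^*T_{V/C}>0$.*

*Then for all but finitely many $c\in C$ there is a non-constant morphism $\mathbb A^1\to V_c$ sending $0$ to $\sigma(c)$.*

*Proof.* Embed $V$ over $C$ as a locally closed subvariety of $C\times\mathbb P^{N-1}$. Let $L=\sigma^*\mathcal O_{\mathbb P^{N-1}}(1)$. The homogeneous coordinates of $\sigma$ form a nowhere zero section $s$ of $E=L^{\oplus N}$.

The complement of the zero section in $E$ is a $\mathbb G_m$-torsor over $C\times\mathbb P^{N-1}$. Let $\hat V$ be the inverse image of $V$, let $Y$ be its closure in $E$, and let $Z=Y\setminus\hat V$. Then $\hat V$ is smooth, $Z$ is closed, and $s$ is a section of $\hat V$ lifting $\sigma$. The exact sequence
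$$
0\longrightarrow\mathcal O_C\longrightarrow s^*T_{\hat V/C}\longrightarrow\sigma^*T_{V/C}\longrightarrow0
$$
shows that (3.1) applies. It gives non-constant morphisms $\mathbb A^1\to\hat V_c$ sending $0$ to $s(c)$. Their projections to $V_c$ are non-constant, since every morphism $\mathbb A^1\to\mathbb G_m$ is constant. $\square$

*Proof of (1.2).* Let $D_i$ be the components of $D$, and put $C^\circ=C\setminus f^{-1}(D)$. Let $W$ be the blow up of $C\times X$ along the product of the ideals of the subschemes $f^*D_i\times D_i$. It is quasi-projective, and agrees with $C\times X$ over $C^\circ$. The graph of $f$ lifts to a section $\sigma$ of $W\to C$.

Fix $c\in C$. Choose étale coordinates $z_1,\dots,z_n$ on $X$ near $f(c)$ in which $D$ is $z_1\cdots z_r=0$, and put $b_i=f^*z_i$. Near $(c,f(c))$ we are blowing up $\prod_{i\le r}(b_i,z_i)$. One chart of $W$ is obtained by adjoining the functions
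$$
u_i=z_i/b_i\qquad(1\le i\le r).
$$
This chart is smooth over $C$, with relative étale coordinates $u_1,\dots,u_r,z_{r+1},\dots,z_n$. Near $c$, the section $\sigma$ lies in this chart and satisfies $u_i=1$. The closure of $C^\circ\times D$, on the other hand, satisfies $u_1\cdots u_r=0$.

As relative differentials over $C$, we have $du_i/u_i=dz_i/z_i$. So the evident isomorphism over $C^\circ$ extends to an isomorphism
$$
\sigma^*\Omega_{W/C}\cong f^*\Omega_X(\log D).
$$

Let $V$ be obtained from $W$ by removing the singular locus and the closure of $C^\circ\times D$. By the above, $\sigma$ is a section of $V$, and
$$\deg\sigma^*T_{V/C}=-\deg f^*(K_X+D)>0.$$
For $c\in C^\circ$ we have $V_c=X\setminus D$ and $\sigma(c)=f(c)$. Now apply (4.1). $\square$

## §5 Non-vanishing on surfaces

To apply (1.3) we need a numerical form of condition (1.1.1). The following is a well known special case of log abundance for surfaces, see [Fj2]. We include the standard argument, which shows that the minimal model program for pairs is not needed.

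**5.1 Lemma.** *Let $X$ be a smooth projective surface and $D$ a reduced divisor with simple normal crossings. If $|m(K_X+D)|=\emptyset$ for every $m>0$, then $(K_X+D)\cdot H<0$ for some ample $H$.*

*Proof.* Suppose that $(K_X+D)\cdot H\ge0$ for every ample $H$, and hence for every nef $H$. Every $|mK_X|$ is empty, so (1.0) applies. If $X=\mathbb P^2$, let $F$ be a line. Otherwise let $F$ be a general fibre of the fibration $X\to B$. In either case $F$ is nef and $K_X\cdot F<0$.

Suppose first that $X$ is rational. Write $K_X+D=P+N$ as in (2.3), and choose $m>0$ with $mN$ integral. Since $K_X\cdot P=P^2-D\cdot P$, Riemann–Roch gives
$$
\chi(mP)=1+\tfrac m2\big((m-1)P^2+D\cdot P\big)\ge1.
$$
Also $h^2(mP)=h^0(K_X-mP)=0$, since $(K_X-mP)\cdot F<0$. So $|mP|$ is non-empty, and hence so is $|m(K_X+D)|$, a contradiction.

Otherwise $B$ has genus $g\ge1$, and $h^1(K_X)=g$. From $(K_X+D)\cdot F\ge0$ we get $D\cdot F\ge2$. The sequence $0\to\omega_X\to\omega_X(D)\to\omega_D\to0$ gives
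$$
h^0(K_X+D)\ \ge\ h^0(\omega_D)-g\ \ge\ \sum_i g(D_i)-g, \tag{5.1.1}
$$
where the $D_i$ are the components of $D$. Each component dominating $B$ has genus at least $g$, and the left hand side is zero. So exactly one component $D_1$ dominates $B$, and it has genus $g$. By the Hurwitz formula, $D_1\to B$ is étale.

Now $X'=X\times_BD_1$ is a finite étale cover of $X$, ruled over $D_1$. The inverse image $D'$ of $D$ contains a section and has degree at least two on the fibres, so at least two of its components dominate the base. By (5.1.1) on $X'$, the system $|K_{X'}+D'|$ is non-empty. Pushing forward, so is $|m(K_X+D)|$ for $m=\deg(X'/X)$, a contradiction. $\square$

## §6 Proof of (1.1) and (1.3)

We begin with a routine remark on families.

**6.1 Definition-Lemma.** *Let $U$ be a dense open subset of a polarised projective surface $S$. For $e\ge1$, let $M_e$ be the set of morphisms $\varphi:\mathbb P^1\to S$ of degree $e$ with $\varphi(\mathbb A^1)\subset U$. Let $U_e=\{\varphi(0):\varphi\in M_e\}$.*

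*Then $M_e$ and $U_e$ are constructible, and $U$ is dominated by images of $\mathbb A^1$ if and only if some $U_e$ is dense.*

*Proof.* The morphisms of degree $e$ form a scheme of finite type. In it, $M_e$ is the complement of the projection of $\{(\varphi,t):t\in\mathbb A^1,\ \varphi(t)\notin U\}$. So $M_e$ and $U_e$ are constructible, by Chevalley's theorem.

A point lies on a non-constant image of $\mathbb A^1$ in $U$ exactly when it belongs to some $U_e$. The last claim follows, since a dense constructible set contains a dense open set, and a complex variety is not a countable union of proper closed subsets. $\square$

*Proof of (1.3).* We may assume that $H$ is very ample, and that $\Sigma$ contains the singular points of $S$ and of $D$. Put $X=S\setminus\Sigma$ and $U=X\setminus D$.

Suppose that no $U_e$ is dense. Then the closures of the $U_e$ contain only countably many irreducible curves between them. By Bertini's theorem we can choose a smooth irreducible $C\in|H|$ which is not one of these, misses $\Sigma$, and is not contained in $D$. Then $C\cap\bigcup_eU_e$ is countable.

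But $C\subset X$ is a complete curve with $(K_X+D)\cdot C<0$. So by (1.2), all but finitely many points of $C$ lie in $\bigcup_eU_e$, a contradiction. Now apply (6.1). $\square$

*Proof of (1.1).* If $U$ is a point, neither condition holds. If $U$ is a curve, (1) holds exactly when $\deg(K_X+D)<0$, that is when $U$ is $\mathbb P^1$ or $\mathbb A^1$. These are also the only smooth curves which receive a non-constant morphism from $\mathbb A^1$.

Let $U$ be a surface. Then (1) implies (2), by (5.1) and (1.3).

The converse is standard, compare [KM, (5.11)]. Assume (2). By (6.1), some irreducible locally closed subset $M$ of some $M_e$ dominates $X$ under $\varphi\mapsto\varphi(0)$. Choose $\varphi_1,\varphi_2\in M$ with $\varphi_2(0)\notin\varphi_1(\mathbb P^1)$, and a smooth curve $T\to M$ whose image contains both. We obtain a dominant morphism
$$
\psi:T\times\mathbb P^1\longrightarrow X,\qquad \psi^{-1}(D)\subset T_\infty:=T\times\{\infty\}.
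$$
Logarithmic forms pull back to logarithmic forms, and $\psi$ is generically étale. So a non-zero section of $m(K_X+D)$ would pull back to a non-zero section of $m(K_{T\times\mathbb P^1}+T_\infty)$. This is impossible for $m>0$, since the latter divisor has degree $-m$ on every curve $\{t\}\times\mathbb P^1$. Hence (1). $\square$
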